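\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Shannon-Optimal Frequency Reuse for Downlink OFDMA\\
in 2-D Cellular Networks at Low SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we ask whether frequency reuse is optimal among all codes and
decoders in two-dimensional (2-D) OFDMA networks with fast Rayleigh fading and
statistical Channel State Information (CSI) at the base stations. Consider the
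hexagonal array in which each user hears its six neighbouring cells with
relative gains between $2/3$ and $1$. We prove that the classical reuse-3
pattern achieves its sum capacity \emph{exactly}, at every signal-to-noise ratio
(SNR) below a positive threshold that does not depend on the size of the array.
For networks of general shape, we determine the minimal transmit power to second
order in the rates, which is the first order at which interference matters. A
form of fractional frequency reuse with Gaussian codebooks attains it. No peak
or higher-moment constraint is imposed on the competing codes. As a byproduct,
we obtain an optimal reuse factor in closed form.
\end{abstract}

\section{Introduction}

This paper is concerned with the least power that the base stations of a 2-D
network must spend to deliver given rates when they know only the statistics of
the channels. The usual treatment first fixes the physical layer: codebooks are
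Gaussian, and multicell interference is counted as Gaussian noise. Powers and
subcarriers are optimized afterwards~\cite{ept,luo}. In this model, Ksairi,
Bianchi and Ciblat~\cite{kbc} studied three adjacent sectors under
\emph{fractional frequency reuse} (FFR), where a fraction $\alpha$ of the band is
shared and the rest is split between the cells. They proved that assigning users
to the two bands by a fixed curve is asymptotically optimal for many users. This
optimality is relative to the prescribed band structure and to the Gaussian
model, which only bounds the mutual information from below. Whether other codes
and another use of the spectrum can do better is a question about the capacity
of an interference network, and calls for a converse.

Few exact converses are available. Full reuse with interference treated as noise
achieves the sum capacity when the cross gains are small
enough~\cite{skc,mk,av}, and Tan and Jafar~\cite{tj} recently enlarged this
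regime for two users. Outside it, even the optimality of Gaussian signals is in
doubt: Wydaeghe~\cite{wyd} found a static two-user channel on which non-Gaussian
inputs beat every Gaussian Han--Kobayashi scheme with power control. For
cellular arrays~\cite{wyner}, achievable rates with frequency reuse were studied
in~\cite{sw}, and Jafar~\cite{jafar} found reuse patterns that are optimal in
degrees of freedom for users on cell boundaries.

At low SNR, interference first affects the second-order term, or wideband
slope~\cite{verdu,ctv}. Rao and Hassibi~\cite{rh} computed this term for two
users and a fixed block length. This gives no converse, because the block length
must grow before the SNR vanishes. Shen and H{\o}st-Madsen~\cite{shm} gave inner
and outer bounds for static channels, which meet in special cases. Closest to our
method is the principle that good codes disturb other receivers as Gaussian noise
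does~\cite{bps,pw}. The quantitative version in~\cite{pw} has an error of the
order of the square root of the interferer's rate loss. Exact results require an
error that is a \emph{small multiple} of this loss, and we prove such a bound for
Rayleigh fading. The main contributions of this work are the following.
\begin{enumerate}
\item Reuse 3 achieves the sum capacity of the hexagonal array, for gains in
$(2/3,1)$ and all sufficiently small SNRs (Theorem~\ref{th:exact}). To our
knowledge, this is the first proof that this pattern is exactly
capacity-achieving at a positive SNR with cross gains below one.
\item In general OFDMA networks, the minimal power over all codes is given to
second order by an explicit quadratic problem over subbands, uniformly in the
number of cells (Theorem~\ref{th:second}).
\item For hexagonal cells with inner and outer users, we give conditions under
which the two-band FFR structure assumed in~\cite{kbc} solves this problem, and
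we compute its reuse factor (Corollary~\ref{co:ffr}).
\end{enumerate}

Sections~\ref{sec:model} and~\ref{sec:problem} describe the model and the
problem. Section~\ref{sec:scheme} gives the allocation scheme, and
Section~\ref{sec:opt} proves its optimality from an inequality established in the
appendices. Section~\ref{sec:num} contains an example.

\section{System Model}
\label{sec:model}

There are $K$ users, grouped into cells. A \emph{slot} is one subcarrier of one
OFDM block. In slot $t\in\{1,\dots,n\}$, user $k$ receives
\begin{equation}\label{eq:model}
Y_{kt}=H_{kk,t}X_{kt}+\sum_{j\ne k}\sqrt{\gamma_{kj}}\,H_{kj,t}X_{jt}+Z_{kt}.
\end{equation}
All the $H_{kj,t}$ and $Z_{kt}$ are independent $\mathcal{CN}(0,1)$ variables.
Each user knows the coefficients of its incoming links. The base stations know
only their law. If $g_{kj}$ is the mean gain-to-noise ratio from the base station
of user $j$ to user $k$, then $X_j$ is the transmitted signal multiplied by
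$\sqrt{g_{jj}}$, and $\gamma_{kj}=g_{kj}/g_{jj}$. One unit of power in $X_j$
therefore costs $\lambda_j=1/g_{jj}$.

The messages are independent and uniform, and $X_k\in\mathbb C^n$ is an arbitrary
function of message $k$. Decoders are arbitrary. The only restriction is OFDMA:
each cell assigns each slot in advance to at most one of its users, and $X_k$
vanishes outside the slots of user $k$. For this reason it makes no difference
that the streams of one base station physically share a fading coefficient. With
one user per cell there is no restriction, and \eqref{eq:model} is the $K$-user
Rayleigh fading interference channel.

User $k$ requires the rate $\epsilon\rho_k$ nats per slot, where $\epsilon>0$
measures the load.

\begin{assumption}\label{as}
There is an integer $B\ge2$ with the following properties. Each cell has at most
$B$ users. Each user hears at most $B$ streams of other cells, and each stream is
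heard by at most $B$ users of other cells. For $j,k$ in different cells,
$\gamma_{kj}\in[0,1-1/B]\cup[1+1/B,B]$. Finally, $\lambda_k,\rho_k\in[1/B,B]$.
\end{assumption}

Every finite network with no intercell $\gamma_{kj}$ equal to one satisfies the
assumption for some $B$. Constants in $O(\cdot)$ depend only on $B$ and on any
indicated subscript. We write $\cN_k$ for the set of \emph{weak interferers} of
user $k$, namely the users $j$ of other cells with $0<\gamma_{kj}<1$. The ergodic
capacity of an isolated link is
\[
C(p)=\E\log(1+pF),\qquad F\text{ exponential with mean one}.
\]
It is concave, $C''\ge-2$, $p-p^2\le C(p)\le p$, and $C(p)=p-p^2+O(p^3)$.

\section{Joint Coding and Resource Allocation Problem}
\label{sec:problem}

\begin{problem}\label{pb:1}
Find the infimum $P^\star(\epsilon)$ of the total power
$\limsup_n n^{-1}\sum_k\lambda_k\E\|X_k\|^2$ over all sequences of codes with
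rates at least $\epsilon\rho_k$ and vanishing error probability.
\end{problem}

We compare Problem~\ref{pb:1} with a problem in which no code appears. A
\emph{plan} is a random vector $r\in[0,\infty)^K$ with finitely many values, each
of which has at most one nonzero entry per cell. Each value describes a subband,
and its probability is the width of that subband.

\begin{problem}\label{pb:2}
Find the infimum $\Gamma$ of $\E\Phi(r)$ over all plans with $\E r=\rho$, where
\[
\Phi(r)=\sum_k\lambda_kr_k\Big(r_k+\sum_{j\in\cN_k}\gamma_{kj}r_j\Big).
\]
\end{problem}

Full reuse, classical reuse patterns and FFR are particular plans.

\section{Proposed Resource Allocation Scheme}
\label{sec:scheme}

Given a plan and a margin $\delta>0$, the scheme works as follows in the subband
associated with the value $r$.
\begin{enumerate}
\item Each user with $r_k>0$ is sent a Gaussian codeword of rate $\epsilon r_k$
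and power
\[
p_k=\epsilon r_k\Big[1+\epsilon\Big(r_k+\sum_{j\in\cN_k}\gamma_{kj}r_j+\delta\Big)\Big].
\]
\item User $k$ decodes and subtracts the streams with $\gamma_{kj}>1$. It then
decodes its own stream, treating the others as noise.
\end{enumerate}
The next lemma completes a plan that misses part of the demand.

\begin{lemma}\label{le:repair}
Let $r$ be a plan with entries at most $M$, let $u_k=\max(\rho_k-\E r_k,0)$, and
let $0<\delta<1$. There is a plan $r'$ with $\E r'=\rho$, with entries at most
$\max\{M/(1-\delta),B^2/\delta\}$, and with
\[
\E\Phi(r')\le\frac{\E\Phi(r)}{1-\delta}+O\Big(\frac1\delta\sum_ku_k^2\Big).
\]
In particular, $\Gamma=O(K)$.
\end{lemma}
\begin{proof}
Use $r/(1-\delta)$ on a fraction $1-\delta$ of the band, and split the rest into
$B$ equal parts. In part $i$, give the $i$th user $k$ of each cell the entry
$Bu_k/\delta$. Since $\Phi(x)=O(\|x\|^2)$, the cost is as stated. Scaling entries
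down to obtain the mean $\rho$ cannot increase it.
\end{proof}

\begin{lemma}\label{le:ach}
For $0<\delta<1/2$ and $\epsilon$ small in terms of $(B,\delta)$,
\[
P^\star(\epsilon)\le\epsilon\sum_k\lambda_k\rho_k+\epsilon^2\big(\Gamma+O(\delta K)\big).
\]
\end{lemma}
\begin{proof}
Take a plan of mean $\rho$ and cost at most $\Gamma+\delta K$, and set to zero its
entries above $\delta^{-2}$. Then $u_k\le\min(B,\delta^2\E r_k^2)$, so
$\sum u_k^2=O(\delta^2K)$. Lemma~\ref{le:repair} gives a plan of mean $\rho$, cost
$\Gamma+O(\delta K)$ and entries $O_\delta(1)$, to which we apply the scheme.

A Gaussian stream received with mean power $p$ against Gaussian streams of total
mean power $q$ supports the rate $p(1-p-q)$, because $\log(1+x)\ge x-x^2/2$. A
stream with $\gamma_{kj}>1$ can thus be decoded by user $k$ at rate
$\gamma_{kj}\epsilon r_j(1-O_\delta(\epsilon))>\epsilon r_j$. After cancellation,
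user $k$ supports the rate
$\epsilon r_k(1+\epsilon\delta-O_\delta(\epsilon^2))>\epsilon r_k$. Averaging
$\sum\lambda_kp_k$ over the subbands gives the claim.
\end{proof}

\section{Optimality of Frequency Reuse Among All Codes}
\label{sec:opt}

\subsection{The Cost of Interference}

Consider any code. Subtracting the means of the inputs only saves power, so we
take them centred. Put
\[
p_{kt}=\E|X_{kt}|^2,\qquad q_{kt}=\sum_{j\in\cN_k}\gamma_{kj}p_{jt}.
\]
Let $I_k$ be the mutual information between $X_k$ and $Y_k$, given the fading and
the inputs of all users outside $\cN_k\cup\{k\}$. By Fano's inequality, a reliable
rate $R_k$ satisfies $nR_k\le I_k+o(n)$. Define the \emph{loss}
\[
L_k=\sum_tC(p_{kt})-I_k\ \ge0 .
\]
In the Gaussian model, slot $t$ contributes about $p_{kt}q_{kt}$ to $L_k$ when the
powers are small. The following lemma says that no code does appreciably better.

\begin{lemma}\label{le:key}
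For all $B\ge2$ and $\kappa,\delta\in(0,1)$, there is $\tau>0$ with the following
property. For every network satisfying Assumption~\ref{as}, every $n$, and all
independent, centred, finitely supported inputs,
\begin{equation}\label{eq:key}
\sum_k\lambda_kL_k\ \ge\ (1-\delta)\sum_k\lambda_k\sum_{t\in\cT_k}p_{kt}q_{kt},
\qquad \cT_k=\{t:\kappa p_{kt}\le q_{kt}\le\tau\}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:key}. Its starting point is that a weak
interferer can be predicted by user $k$ only by giving up rate on its own link.
We then show that the benefit of such a prediction is an arbitrarily small
multiple of the rate given up. The absence of any additive error in
\eqref{eq:key} is what makes an exact result possible.

\subsection{Exact Optimality of Reuse Patterns}

An \emph{array of type $(d,m)$}, with $m\ge2$, has one user per cell and
$\lambda_k=1$. Its cells are the vertices of a $d$-regular, $m$-colourable graph,
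which has a nonempty family of $m$-cliques containing every edge equally often.
Only adjacent cells interfere. The hexagonal array, wrapped on a torus with
periods divisible by three, has type $(6,3)$: the cliques are the triples of cells
around a corner. The square array with even periods at least four has type
$(4,2)$. \emph{Reuse $m$} gives each colour class its own $1/m$ of the band.

\begin{theo}\label{th:exact}
Let $2(m-1)/d<\gamma_-\le\gamma_+<1$. There is $P_0>0$, depending only on
$(d,m,\gamma_-,\gamma_+)$, with the following property. Consider any array of type
$(d,m)$ with $K$ cells and $\gamma_{kj}\in[\gamma_-,\gamma_+]$ for adjacent cells.
For every $P\le P_0$, its sum capacity under the total power $KP$ is
\[
\frac Km\,C(mP).
\]
Reuse $m$ achieves it with power $P$ in every cell. In particular, reuse $3$ is
optimal in the hexagonal array for gains in $(2/3,1)$, and reuse $2$ is optimal in
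the square array for gains in $(1/2,1)$.
\end{theo}

\begin{proof}
Reuse $m$ gives each user the rate $C(mP)/m$. For the converse, choose $\delta$
with $(1-\delta)\gamma_-\ge2(m-1)/d$, and let $\tau$ be given by
Lemma~\ref{le:key} with $\kappa=\gamma_-$. Put
\[
\mu=C'(mP),\qquad f(p)=C(p)-\mu p,\qquad \omega=f(mP)=\max f\ge0 .
\]
As $P\to0$, we have $\omega\to0$ and $f(\tau/d)\to C(\tau/d)-\tau/d<0$. By
concavity we can fix $P_0$ such that $f(p)\le-d\omega$ whenever $p\ge\tau/d$ and
$P\le P_0$.

Fix a slot and omit its index. Set $\tilde p_k=0$ if $k$ or one of its neighbours
has power above $\tau/d$, and $\tilde p_k=p_k$ otherwise. Each cell with power
above $\tau/d$ pays for its $d$ neighbours, so
$\sum f(p_k)\le\sum f(\tilde p_k)$. If $j,k$ are adjacent and
$0<\tilde p_k\le\tilde p_j$, then $\gamma_-p_k\le q_k\le\tau$, so the slot belongs
to $\cT_k$. Hence the slot contributes at most
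\begin{equation}\label{eq:slot}
\mu\sum_kp_k+\sum_kf(\tilde p_k)
-\frac{2(m-1)}d\sum_{\text{edges }jk}\tilde p_j\tilde p_k
\end{equation}
to the upper bound on $\sum_kI_k$ given by \eqref{eq:key}.

Let each cell lie in $\nu$ cliques of the family. There are then $\nu K/m$
cliques, and each edge lies in $\nu(m-1)/d$ of them. Since $C''\ge-2$, we have
$f(a)+f(b)-2ab\le f(a+b)$. Therefore every clique $\mathcal C$ satisfies
\[
\sum_{k\in\mathcal C}f(\tilde p_k)-2\sum_{\{j,k\}\subset\mathcal C}\tilde p_j\tilde p_k
\le f\Big(\sum_{k\in\mathcal C}\tilde p_k\Big)\le\omega .
\]
Summing over the cliques and dividing by $\nu$ bounds \eqref{eq:slot} by
$\mu\sum p_k+K\omega/m$. Averaging over the slots, the sum rate is at most
$\mu KP+K\omega/m=(K/m)C(mP)$.
\end{proof}

\subsection{Asymptotic Optimality in General Networks}

\begin{theo}\label{th:second}
Under Assumption~\ref{as}, as $\epsilon\to0$,
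\[
P^\star(\epsilon)=\epsilon\sum_k\lambda_k\rho_k+\epsilon^2\Gamma+K\,o(\epsilon^2),
\]
where the term $o(\epsilon^2)$ is uniform over all networks with the same $B$. The
scheme of Section~\ref{sec:scheme} attains this expansion.
\end{theo}

\begin{proof}
Lemma~\ref{le:ach} is the upper bound. For the lower bound, take a reliable code
and put
\[
\mathcal S=\sum_k\lambda_k\Big(\sum_tp_{kt}-I_k\Big)
=\sum_k\lambda_k\Big(\sum_t\big(p_{kt}-C(p_{kt})\big)+L_k\Big).
\]
Its power is at least $\epsilon\sum\lambda_k\rho_k+\mathcal S/n-o_n(1)$, where
$o_n(1)\to0$ as $n\to\infty$. We may assume $\mathcal S\le n\epsilon^2\Gamma$,
since otherwise there is nothing to prove.

Fix a small $\delta$, and let $\tau$ be given by Lemma~\ref{le:key} with
$\kappa=\delta$. For a threshold $\tau'$ to be chosen, put
$\tilde p_{kt}=p_{kt}\one\{p_{kt}\le\tau'\}$ and
$\tilde q_{kt}=\sum_{j\in\cN_k}\gamma_{kj}\tilde p_{jt}$. Considering the two ways
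in which $t$ can fail to be in $\cT_k$, we get
\[
p_{kt}q_{kt}\one\{t\in\cT_k\}\ge\tilde p_{kt}\tilde q_{kt}-\delta\tilde p_{kt}^2
-B\tau'^2\one\{q_{kt}>\tau\}.
\]
If $q_{kt}>\tau$, then some $j\in\cN_k$ has $p_{jt}>\tau/B$. So there are
$O_\delta(\mathcal S)$ such pairs $(k,t)$. Choose $\tau'$ so small that the last
terms, weighted by $\lambda_k$, sum to at most $\delta\mathcal S$, and that
$p-C(p)\ge(1-\delta)p^2$ for $p\le\tau'$. Then \eqref{eq:key} gives
\[
(1+\delta)\mathcal S\ge(1-2\delta)\,n\epsilon^2\,\E\Phi(r),
\]
where $r$ is the plan $(\tilde p_{kt}/\epsilon)_k$ with $t$ uniform.

By convexity, $p=O_\delta(p-C(p))$ for $p>\tau'$. The total power removed by the
truncation is thus $O_\delta(\mathcal S)=O_\delta(nK\epsilon^2)$. Since
$\sum_tp_{kt}\ge I_k$, the shortfalls of $r$ satisfy
$\sum u_k=O_\delta(K\epsilon)+o_n(1)$, and each is at most $B$.
Lemma~\ref{le:repair} yields
$\E\Phi(r)\ge(1-\delta)\Gamma-O_\delta(K\epsilon)-o_n(1)$. Hence
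\[
\mathcal S/n\ge\epsilon^2\big(\Gamma-O(\delta K)-O_\delta(K\epsilon)\big)-o_n(1).
\]
Let $n\to\infty$, then $\epsilon\to0$, then $\delta\to0$.
\end{proof}

\begin{remark}
If every stream is stronger at its own user than at the users of other cells, the
scheme cancels nothing. Theorem~\ref{th:second} then shows that counting
interference as Gaussian noise, as in~\cite{kbc}, loses nothing to second order,
provided that the subbands are optimized.
\end{remark}

\subsection{Selection of the Best Reuse Factor}

Consider a hexagonal array of $J$ cells. Each cell has an inner user, of type $1$,
and an outer user, of type $2$. A user of type $i$ has the demand
$\epsilon\rho_i$, the gain $g_i$ from its own base station, and the gain $b_i$ from
each of the six adjacent ones. Assume $b_1,b_2<g_2\le g_1$, and put
\[
\theta_{ij}=\frac{3(b_i+b_j)}{2\sqrt{g_ig_j}},\qquad
u=\sqrt{\frac{1+2\theta_{11}}3},\qquad x_i=\frac{\rho_i}{\sqrt{g_i}} .
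\]

\begin{coro}\label{co:ffr}
If $\theta_{11}\le1\le\theta_{22}$ and $\theta_{12}\ge u$, then
$\Gamma=3J(ux_1+x_2)^2$. It is attained by serving all inner users on a shared
fraction
\[
\alpha=\frac{ux_1}{ux_1+x_2}
\]
of the band, and the outer users with reuse $3$ on the rest. This FFR scheme is
therefore optimal to second order among all OFDMA codes.
\end{coro}

\begin{proof}
In a given subband, let cell $c$ serve a user of type $i(c)$ with entry
$z_c\sqrt{g_{i(c)}}$. Then $\Phi$ is the sum, over the $2J$ triples of cells around
a corner, of
\[
\frac16\Big(\sum_cz_c^2+2\sum_{\{c,c'\}}\theta_{i(c)i(c')}z_cz_{c'}\Big)
\ \ge\ \frac16\Big(u\sum_{i(c)=1}z_c+\sum_{i(c)=2}z_c\Big)^2 .
\]
For the inner users we used
$(1-\theta_{11})\sum z_c^2\ge\frac13(1-\theta_{11})(\sum z_c)^2$. The last bracket
has mean $3(ux_1+x_2)$, so Jensen's inequality gives the lower bound. FFR costs
$3u^2x_1^2/\alpha+3x_2^2/(1-\alpha)$ per cell, which equals this bound at the
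stated $\alpha$.
\end{proof}

\begin{remark}\label{re:third}
Take one user per cell, $\lambda_k=\rho_k=1$, and a common cross gain $\gamma<1$.
The same decomposition gives $\Gamma=K\min(1+6\gamma,3)$. Thus full reuse is
optimal to second order for $\gamma\le1/3$, and reuse $3$ for $\gamma\ge1/3$.
\end{remark}

\section{Numerical Results}
\label{sec:num}

Let $g_1=2$, $g_2=1$, $b_1=0.2$, $b_2=0.6$ and $\rho_1=\rho_2=1$. Then
$\theta_{11}=0.3$, $\theta_{22}=1.8$, $\theta_{12}\approx0.85$ and
$u\approx0.73$, so Corollary~\ref{co:ffr} applies. Each scheme below spends
$1.5\epsilon$ per cell to first order. The table gives the coefficient of
$\epsilon^2$ per cell, with the band split optimized in each case.
\begin{center}
\begin{tabular}{l|l|c}
Scheme & Formula & Value\\\hline
One fully reused band per type &
$(x_1\sqrt{1+2\theta_{11}}+x_2\sqrt{1+2\theta_{22}})^2$ & $9.24$\\
Reuse $3$ for all users & $3(x_1+x_2)^2$ & $8.74$\\
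FFR with $\alpha\approx0.34$ & $3(ux_1+x_2)^2$ & $6.90$
\end{tabular}
\end{center}
By Theorem~\ref{th:second}, no OFDMA code improves on the last line.

\section{Conclusions}

In this paper, we proved converses for frequency reuse that hold against all
codebooks and decoders. Reuse $3$ achieves the capacity of the hexagonal array on
an open set of gains and powers, and optimized FFR attains the second-order power
limit of general OFDMA networks.

The results have limits. The threshold $P_0$ produced by the proof is very small,
and we have not estimated the true one. For hexagonal gains in $(1/3,2/3]$ we
obtain only the second-order statement of Remark~\ref{re:third}. We do not treat
fading with memory, intercell ratios $\gamma_{kj}$ exactly equal to one, or
superposition of several users of one cell in the same slot.

\appendices

\section{Estimation in Gaussian Noise}
\label{app:gauss}

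Let $W\in\mathbb C^n$ be centred and finitely supported, with $Q_t=\E|W_t|^2$. For
$w\in[0,\infty)^n$, observe $\Theta=\sqrt w\,W+Z$, where products are entrywise.
Define
\begin{gather*}
I_W(w)=I(W;\Theta),\qquad v_t(w)=\Var(W_t|\Theta),\qquad m_t=\E v_t,\qquad
m_t^G=\frac{Q_t}{1+w_tQ_t},\\
\xi_t=m_t^G-m_t,\qquad \Delta_W(w)=\sum_t\log(1+w_tQ_t)-I_W(w)\ge0 .
\end{gather*}
By orthogonality, $\xi_t\in[0,Q_t]$ is the mean square distance between
$\E[W_t|\Theta]$ and the linear estimate $\sqrt{w_t}\,m_t^G\Theta_t$. Each $m_t$ is
nonincreasing in $w$. We use two known facts. The first is the I-MMSE
relation~\cite{gsv,pv}: $\partial I_W/\partial w_t=m_t$, and so
$\partial\Delta_W/\partial w_t=\xi_t$. The second is the Hessian formula
of~\cite{pp}: $-\frac{d^2}{ds^2}I_W(sw)$ is the sum of the expected squared
Frobenius norms of the posterior covariance and pseudo-covariance matrices of
$\sqrt w\,W$. In particular it is at least $\sum_tw_t^2\,\E v_t(sw)^2$.

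The next lemma is a variant of the monotonicity behind Costa's entropy power
inequality~\cite{costa}.

\begin{lemma}\label{le:mono}
For $s>1$, with $\one$ the all-one vector,
\[
\sum_tw_t\xi_t(w)\le\frac s{s-1}\Delta_W(sw),\qquad
\int_1^{s}\sum_t\E\big(v_t(y\one)-m_t^G(y\one)\big)^2dy\le s^2\sum_t\xi_t(s\one).
\]
\end{lemma}
\begin{proof}
Let $\phi(s)=\Delta_W(sw)$ and evaluate all quantities at $sw$. Then
$\phi'=\sum w_t\xi_t\ge0$ and
\[
\phi''\ge\sum_tw_t^2\big(\E v_t^2-(m_t^G)^2\big)
=\sum_tw_t^2\big(\E(v_t-m_t^G)^2-2m_t^G\xi_t\big).
\]
Since $sw_tm_t^G\le1$, we get
$(s^2\phi')'\ge s^2\sum w_t^2\,\E(v_t-m_t^G)^2\ge0$. Integration gives the second
claim. It also gives $\phi(s)\ge\phi'(1)\int_1^sy^{-2}dy$, which is the first.
\end{proof}

For $W=X_j$ we write $\Delta_j$, $m_{jt}$, $\xi_{jt}$. Let $\bF$ be a vector of
independent unit exponentials, and put $D_j=\E\Delta_j(\bF)$. This is the loss of
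user $j$ without interference, so $0\le D_j\le L_j$. Lemma~\ref{le:mono} gives
\begin{equation}\label{eq:xi}
\E\sum_tyF_t\,\xi_{jt}(y\bF)\le\frac{D_j}{1-y},\qquad 0<y<1 .
\end{equation}
The amplitudes of a code with small $D_k$ are also hard to predict.

\begin{lemma}\label{le:amp}
Let $0<\theta<1$. Let $\hat a_t$ be the conditional mean of $\theta|X_{kt}|^2$
given $(H,\sqrt\theta HX_k+Z)$, or given any degraded version of this observation,
where $H$ has independent $\mathcal{CN}(0,1)$ entries. There are
$\varepsilon_t\ge0$ with $\sum\varepsilon_t\le D_k/(1-\theta)$ and
\[
\E[\hat a_t-\log(1+\hat a_t)]\le2p_{kt}^2+\varepsilon_t .
\]
\end{lemma}
\begin{proof}
By Jensen's inequality it suffices to treat the full observation. Take a second,
independently faded look at $X_{kt}$ with mean gain $\theta$. By the Gaussian
entropy bound, it brings at most $\E\log(1+\hat a_t)$ nats of new information. It
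replaces $F_t$ by $F_t+F'$, and integration by parts gives
$\E[\psi(F_t+F')-\psi(F_t)]=\E[F_t\psi'(F_t)]$. So the new information is exactly
\[
\E[\theta F_tm_{kt}(\theta\bF)]\ge\theta p_{kt}-2p_{kt}^2-\varepsilon_t,\qquad
\varepsilon_t=\E[\theta F_t\xi_{kt}(\theta\bF)].
\]
Now use $\E\hat a_t=\theta p_{kt}$ and \eqref{eq:xi}.
\end{proof}

\section{Proof of Lemma~\ref{le:key}}
\label{app:key}

\noindent{\sl Notations.} Fix user $k$ and omit its index, except in $X_k$, $I_k$,
$L_k$ and $D_k$. Sums over $j$ run over $\cN_k$. Write $H_t$ for the direct fading
and $F_{jt}=|H_{kj,t}|^2$. Put $a_t=|X_{kt}|^2$ and
\[
V_{jt}=\sqrt{\gamma_j}\,H_{kj,t}X_{jt},\qquad V=\sum_jV_j,\qquad S=V+Z,\qquad
Q_t=\sum_j\gamma_jF_{jt}p_{jt}.
\]
After the known streams are removed, $Y=HX_k+S$. We have $\E Q_t=q_t$ and
$\E Q_t^2\le2q_t^2$. Let
\[
\Omega=\sum_{t\in\cT}p_tq_t,\qquad \Sigma=\Omega+D_k+\sum_jD_j .
\]
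Note that $p_t\le\tau/\kappa$ on $\cT$ and $\sum_\cT p_t^2\le\Omega/\kappa$. Fix
$\delta<1/4$. In this appendix, constants in $O(\cdot)$ may also depend on
$\kappa$, and $\tau$ is as small as needed in terms of $(B,\kappa,\delta)$. A
quantity is \emph{negligible} if it is $O(\delta)\Sigma$. We shall prove
\begin{equation}\label{eq:goal}
L_k\ge\Omega-O(\delta)\Sigma .
\end{equation}
Multiply \eqref{eq:goal} by $\lambda_k$ and sum over $k$. Since $D_j\le L_j$ and
the degrees and weights are bounded, this gives \eqref{eq:key} with $O(\delta)$ in
place of $\delta$, which is enough.

\smallskip
\noindent{\bf Splitting the amplitudes.} For $A\ge1$ put
\[
\Lambda=e\,\delta^{-A-1},\qquad \ell=\log\big(2(1+A)^3\Lambda^2\delta^{-2}\big),
\qquad A^+=(1+A)\ell .
\]
Iterating $A\mapsto A^+$ from $A=1$ produces $\lceil1/\delta\rceil$ disjoint
intervals $(A,A^+]$. One of them satisfies
\begin{equation}\label{eq:gap}
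\sum_{\cT}q_t\,\E[a_t\one\{A<a_t\le A^+\}]\le\delta\Omega .
\end{equation}
Fix this $A$, which is bounded in terms of $\delta$. Put
$a_t^-=a_t\one\{a_t\le A\}$, $a_t^+=a_t-a_t^-$ and $p_t^\pm=\E a_t^\pm$.

Let $\cH$ consist of the cross fading and of $(H_t)_{t\notin\cT}$. From now on all
entropies are conditional on $\cH$. Since the $H_t$ are independent,
\begin{equation}\label{eq:split}
I_k\le h(Y)-h(S)-\sum_\cT I(H_t;Y_t).
\end{equation}
To compute $h(Y)$ we may write $Y=V+N$, where
\[
N_t=H_tX_{kt}+Z_t\quad(t\notin\cT),\qquad
N_t=Z_t+\sqrt{a_t^-}\,G_t+\sqrt{a_t^+}\,G'_t\quad(t\in\cT),
\]
and $G,G'$ are new standard Gaussian vectors. Let $N'$ and $Y'=V+N'$ be obtained by
deleting the terms in $G'$.

\subsection{Step 1: Small Amplitudes}

We show that
\begin{equation}\label{eq:step1}
h(Y')-h(S)\le\sum_{t\notin\cT}C(p_t)
+\sum_\cT\big(\log(1+p_t^-)-p_t^-q_t\big)+O(\delta)\Sigma .
\end{equation}
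Put $\theta=1-\delta$ and define
\[
(\sigma_t^2,\beta_t,\tilde Z_t)=
\begin{cases}
\big(1+p_t^-,\ 1+\theta a_t^-,\ N'_t/\sqrt{1+a_t^-}\,\big),&t\in\cT,\\
\big(1+p_t|H_t|^2,\ 1,\ Z_t\big),&t\notin\cT .
\end{cases}
\]
Given $(X_k,\cH)$, the vector $\tilde Z$ is standard Gaussian and independent of
$V$. Under this conditioning, draw $V'$ from the posterior law of $V$ given
$\Theta=\sqrt\beta\,V+\tilde Z$.

Bound $h(Y')$ by its cross entropy with the law of $V+\sigma Z$. Then apply the
Gibbs variational principle to the mixture over $V$, with this posterior as the
trial law. As $\E|N'_t|^2/\sigma_t^2=1$ and $h(S)=n\log\pi e+\E I_V(\one)$, we get
\begin{multline*}
h(Y')-h(S)\le\sum_t\E\log\sigma_t^2+\E[I_V(\beta)-I_V(\one)]\\
+\sum_t\E\,\frac{2\operatorname{Re}\overline{N'_t}(V_t-V'_t)+|V_t-V'_t|^2}{\sigma_t^2}.
\end{multline*}
Given $\Theta$, the vectors $V$ and $V'$ are independent with the same law (the
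Nishimori property). With $m_t=m_t(\beta)$ for the signal $V$, this gives,
conditionally on $(X_k,\cH)$,
\[
\E(V_t-V'_t)=0,\qquad \E|V_t-V'_t|^2=2m_t,\qquad
\E\operatorname{Re}\overline{\tilde Z_t}(V_t-V'_t)=-\sqrt{\beta_t}\,m_t .
\]
So the numerator has conditional mean zero off $\cT$. On $\cT$ its conditional mean
is $2m_t\big(1-\sqrt{\beta_t(1+a_t^-)}\big)\le-2\theta a_t^-m_t$. Moreover
$I_V(\beta)-I_V(\one)\le\sum_\cT\theta a_t^-Q_t$. Writing $\pi_t=Q_t-m_t$, the last
two terms of the bound total at most
\[
\theta\sum_\cT\E\big[a_t^-(-Q_t+2p_tQ_t+2\pi_t)\big].
\]
It remains to show that $\sum_\cT\E[a_t^-\pi_t]$ is negligible.

The quantity $\pi_t$ is the second moment of $\sum_j\E[V_{jt}|\Theta]$. Revealing
the other interferers increases the second moment of each summand. Hence
\[
\pi_t\le B\sum_j\gamma_jF_{jt}\big(p_{jt}-m_{jt}(\gamma_j\beta\bF_j)\big).
\]
Fix $j$, and put $w_t=\gamma_jF_{jt}(1+\theta a_t\one\{t\in\cT\})$. Then
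$w\ge\gamma_j\beta\bF_j$, so
\[
p_{jt}-m_{jt}(\gamma_j\beta\bF_j)\le p_{jt}-m_{jt}(w)\le w_tp_{jt}^2+\xi_{jt}(w).
\]
The term $w_tp_{jt}^2$ contributes at most $2(1+A)\tau\Omega$, which is negligible.
We are left with
\[
\Xi=\sum_\cT\E\big[\theta a_t\gamma_jF_{jt}\,\xi_{jt}(w)\big].
\]

Here the Rayleigh law plays two roles at once. Given $X_k$, the variables
$w_t/\gamma_j$, $t\in\cT$, are distributed as $|\sqrt\theta H_tX_{kt}+Z_t|^2$. Thus
the gain profile $w$ of the interferer is a degraded observation of $X_k$, and
Lemma~\ref{le:amp} applies to $\hat a_t=\E[\theta a_t|w]$. We split $\Xi$ according
to the size of $\hat a_t$.

Since $\gamma_jF_{jt}\le w_t$, the part with $\hat a_t\le\delta$ is at most
$\delta\,\E\sum_tw_t\xi_{jt}(w)$. Let $\bar\gamma=1-1/B$. By Lemma~\ref{le:mono},
and because $0\le\partial\Delta_j/\partial w_t\le p_{jt}$,
\[
\E\sum_tw_t\xi_{jt}(w)\le B\,\E\Delta_j(w/\bar\gamma)\le B(D_j+2\Omega).
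\]
So this part is negligible. For the other part, use $\gamma_j\xi_{jt}\le q_t$ and
distinguish whether $F_{jt}\le1/\delta$. This bounds it by
\[
\sum_\cT q_t\Big(\delta^{-1}\E[\hat a_t\one\{\hat a_t>\delta\}]+2\delta p_t\Big).
\]
For $x>\delta$ we have $x=O_\delta(x-\log(1+x))$. By Lemma~\ref{le:amp}, the last
sum is at most $O_\delta(\tau)(\Omega+D_k)+2\delta\Omega$, which is negligible.
This proves \eqref{eq:step1}.

\subsection{Step 2: Large Amplitudes}

We show that $\sum_\cT p_tp_t^+$ is negligible and that
\begin{equation}\label{eq:step2}
h(Y)-h(Y')\le\sum_\cT\big(p_t^+-p_t^+q_t\big)+O(\delta)\Sigma .
\end{equation}

\noindent{\bf A telescoping identity.} Let $R$ stand for $Y$ or $N$. As in the sum
identity of~\cite{ck}, put $U_t^R=(R_1,\dots,R_{t-1},R'_{t+1},\dots,R'_n,\cH)$. The
differences $h(R_t|U_t^R)-h(R'_t|U_t^R)$ sum to $h(R)-h(R')$, and they vanish off
$\cT$. For $t\in\cT$, let $\mathsf v_t^R(U,y)$ be the variance of $R'_t-Z_t$ given
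$U_t^R=U$ and $R'_t=y$. The density of $R'_t$ given $U$ is a finite Gaussian
mixture, and its negative logarithm has Laplacian $4(1-\mathsf v_t^R)$. The heat
equation therefore gives
\begin{equation}\label{eq:tele}
h(R_t|U_t^R)-h(R'_t|U_t^R)
=p_t^+-\E\int_0^{a_t^+}\mathsf v_t^R\big(U_t^R,R'_t+\sqrt r\,G'_t\big)\,dr-\mathsf D_t^R,
\end{equation}
where $\mathsf D_t^R$ is the conditional relative entropy of $R_t$ with respect to
$R'_t$ given $U_t^R$.

Take $R=N$. We have $h(N)\ge n\log\pi e+\sum_tC(p_t)-D_k$ and
$h(N')\le n\log\pi e+\sum_{t\notin\cT}C(p_t)+\sum_\cT p_t^-$. Hence
\begin{equation}\label{eq:Dsum}
\sum_\cT\mathsf D_t^N\le D_k+\sum_\cT\big(p_t-C(p_t)\big)=O(\Sigma).
\end{equation}

\noindent{\bf A tail inequality.} Let $\eta\in[0,1/(2+2A)]$ and $x\in[0,\infty]$ be
functions of $(U_t^N,V)$, and let $\varphi(y)=\eta\max(|y|^2-x,0)$. Given $\cH$, the
vector $V$ is independent of $(N,N')$. So the Donsker--Varadhan inequality gives
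\[
\E[\varphi(N_t)-\varphi(N'_t)]\le\mathsf D_t^N+\E\big[e^{\varphi(N'_t)}-1-\varphi(N'_t)\big].
\]
For $y\sim\mathcal{CN}(0,\nu)$ we have $\E\varphi(y)=\eta\nu e^{-x/\nu}$ and, if
$\eta\nu<1$,
$\E[e^{\varphi(y)}-1-\varphi(y)]=e^{-x/\nu}\eta^2\nu^2/(1-\eta\nu)$. Conditioning
also on $X_k$, we obtain
\begin{equation}\label{eq:tail}
\E\big[\eta\,a_t^+e^{-x/(1+a_t)}\big]\le\mathsf D_t^N+2(1+A)^2\,\E\big[\eta^2e^{-x/(1+A)}\big].
\end{equation}
The choice $\eta=p_t/\delta$, $x=A^+$ gives
$p_t\E[a_t\one\{a_t>A^+\}]\le e\delta(\mathsf D_t^N+p_t^2)$. With \eqref{eq:gap} and
\eqref{eq:Dsum}, this shows that $\sum_\cT p_tp_t^+$ is negligible.

\smallskip
\noindent{\bf The posterior variance of the interference.} Condition on the cross
fading, and let $\Theta=\sqrt s\,V+Z$ with $s=\bar\gamma^{-1/2}$. Put
$Q_{jt}=\gamma_jF_{jt}p_{jt}$. Given the other interferers as well, the estimate of
$V_{jt}$ is
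\[
\frac{\sqrt s\,Q_{jt}}{1+sQ_{jt}}\big(\sqrt s\,V_{jt}+Z_t\big)+e_{jt},\qquad
\E|e_{jt}|^2=\gamma_jF_{jt}\,\xi_{jt}(s\gamma_j\bF_j).
\]
Denote conditional means given $\Theta$ by hats. Then
$\hat V_{jt}=\sqrt s\,Q_{jt}\hat Z_t+(1+sQ_{jt})\hat e_{jt}$. Summing over $j$ and
using $\hat Z_t=\Theta_t-\sqrt s\,\hat V_t$, we find
\[
\hat V_t-\frac{\sqrt s\,Q_t}{1+sQ_t}\Theta_t=\sum_j\frac{1+sQ_{jt}}{1+sQ_t}\,\hat e_{jt}.
\]
Since $s\gamma_j\le\sqrt{\bar\gamma}$, inequality \eqref{eq:xi} shows that the
signal $V$ satisfies $\E\sum_t\xi_t(s\one)=O(\sum_jD_j)$. By Lemma~\ref{le:mono},
there is a deterministic $s'\in[1,s]$ such that
\[
\varepsilon'_t=\E\big(v_t(s'\one)-m_t^G(s'\one)\big)^2\qquad\text{satisfies}\qquad
\sum_t\varepsilon'_t=O(\Sigma).
\]
The vector $S$ is a degraded version of the observation of $V$ at gain $s'$. Reveal
that observation, the degrading noise, and $(X_k,G,G')$. The law of total variance
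gives $\mathsf v_t^Y(U_t^Y,Y'_t)\ge\E[v_t(s'\one)\,|\,U_t^Y,Y'_t]$. Hence the set
\[
\mathcal B_t=\{(U,y):\mathsf v_t^Y(U,y)<m_t^G(s'\one)-\delta Q_t\}
\]
satisfies $\E[Q_t^2\one\{(U_t^Y,Y'_t)\in\mathcal B_t\}]\le\varepsilon'_t/\delta^2$.
Put $\chi_t=\one\{Q_t\le\sqrt\tau\}$. Outside $\mathcal B_t$ we have
$\mathsf v_t^Y\ge(1-2\delta)\chi_tQ_t$. Also $\E[\chi_tQ_t]\ge(1-2\sqrt\tau)q_t$.

\smallskip
\noindent{\bf Large symbols rarely reach $\mathcal B_t$.} Let $\mathsf b_t$ be the
$\mathcal{CN}(0,1)$ measure of $\{z:(U_t^Y,V_t+z)\in\mathcal B_t\}$. It is a
function of $(U_t^N,V)$. The $\mathcal{CN}(0,1+a_t^-)$ density is at least
$1/(1+A)$ times the standard one, so
\begin{equation}\label{eq:b}
\E[Q_t^2\mathsf b_t]\le(1+A)\,\varepsilon'_t/\delta^2 .
\end{equation}
By the Neyman--Pearson lemma, a set of standard measure $\mathsf b$ has
$\mathcal{CN}(0,1+r)$ measure at most $\mathsf b^{1/(1+r)}$, the extreme case being
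the exterior of a disk. Put $\zeta_t=\mathsf b_t^{1/(1+a_t)}$ and
$\tilde a_t=a_t\one\{a_t>A^+\}$. When $\tilde a_t>0$ we have $Y'_t=V_t+Z_t$. Thus
the integral term in \eqref{eq:tele}, for $R=Y$, is at least
\begin{equation}\label{eq:int}
(1-2\delta)\,\E\big[\chi_tQ_t\tilde a_t(1-\zeta_t)\big].
\end{equation}
Apply \eqref{eq:tail} with $\eta=\Lambda\chi_tQ_t$ and
$x=(1+A)(\ell-\log\mathsf b_t)$. For $a_t>A^+$ we have
$e^{-x/(1+a_t)}\ge\zeta_t^{1+A}/e$. By \eqref{eq:b} and the definition of $\ell$,
\[
\frac\Lambda e\,\E\big[\chi_tQ_t\tilde a_t\zeta_t^{1+A}\big]\le\mathsf D_t^N+\varepsilon'_t .
\]
Since $\zeta_t\le\delta+\delta^{-A}\zeta_t^{1+A}$, it follows that
\[
\E[\chi_tQ_t\tilde a_t\zeta_t]\le\delta\big(p_tq_t+\mathsf D_t^N+\varepsilon'_t\big).
\]
These bounds have a negligible sum. By \eqref{eq:gap}, the terms \eqref{eq:int}
therefore sum to at least $\sum_\cT p_t^+q_t-O(\delta)\Sigma$. Summing
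\eqref{eq:tele} and dropping $\mathsf D_t^Y\ge0$ proves \eqref{eq:step2}.

\subsection{Step 3: Information About the Direct Fading}

We show that
\begin{equation}\label{eq:step3}
\sum_\cT I(H_t;Y_t)\ge\frac12\sum_\cT p_t^2-O(\delta)\Sigma .
\end{equation}
Let $f=\min(|H_t|^2,M)$ and $g=\min(|Y_t|^2,M)$, with $M$ large in terms of
$\delta$. The Donsker--Varadhan inequality with the test function
$p_t(f-\E f)(g-\E g)$ gives
\[
I(H_t;Y_t)\ge p_t\Cov(f,g)-\tfrac12p_t^2e^{p_tM^2}\Var f\,\Var g .
\]
Here $\Var f\le1$. Also $\Var g\le1+\delta$ for small $\tau$, because $g$ is
Lipschitz in $Y_t$ and $\E|Y_t-Z_t|^2=p_t+q_t$.

As $f$ is independent of the inputs, $\Cov(f,g)$ is the mean of the covariance
conditional on all inputs. Under this conditioning, $(H_t,Y_t)$ is Gaussian with
squared correlation $a_t/(1+a_t+b)$, where $b=\sum_j\gamma_j|X_{jt}|^2$. The
conditional covariance is nonnegative, since $|Y_t|$ is stochastically increasing
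in $|H_t|$. Without truncation it would equal $a_t$. By the Laguerre expansion of
the bivariate exponential law, the correlation between a function of $|H_t|$ and a
function of $|Y_t|$ is at most the squared correlation, hence at most $a_t$, in
absolute value. So if $a_t\le A$ and $b\le1$, truncation at a large $M$ changes the
covariance by at most $\delta a_t$. Finally, $b$ is independent of $a_t$ and
$\mathbb P(b>1)\le\tau$. Thus $\Cov(f,g)\ge(1-2\delta)(p_t-p_t^+)$. Since
$\sum_\cT p_tp_t^+$ is negligible, \eqref{eq:step3} follows.

\subsection{End of the Proof}

Insert \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} into
\eqref{eq:split}. For $t\in\cT$,
\[
\log(1+p_t^-)+p_t^+-\tfrac12p_t^2\le p_t-p_t^2+p_tp_t^++p_t^3\le C(p_t)+p_tp_t^++p_t^3 ,
\]
and the last two terms have a negligible sum. Therefore
$I_k\le\sum_tC(p_t)-\Omega+O(\delta)\Sigma$. This is \eqref{eq:goal}, and the proof
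of Lemma~\ref{le:key} is complete.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{ept} R.~Etkin, A.~Parekh and D.~Tse, ``Spectrum sharing for unlicensed
bands,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~25, 2007.
\bibitem{luo} Z.-Q.~Luo and S.~Zhang, ``Dynamic spectrum management: Complexity and
duality,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~2, 2008.
\bibitem{kbc} N.~Ksairi, P.~Bianchi and P.~Ciblat, ``Nearly optimal resource
allocation for downlink OFDMA in 2-D cellular networks,'' arXiv:1003.2883, 2010.
\bibitem{skc} X.~Shang, G.~Kramer and B.~Chen, ``A new outer bound and the
noisy-interference sum-rate capacity for Gaussian interference channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{mk} A.~S.~Motahari and A.~K.~Khandani, ``Capacity bounds for the Gaussian
interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{av} V.~S.~Annapureddy and V.~V.~Veeravalli, ``Gaussian interference
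networks: Sum capacity in the low-interference regime and new outer bounds on the
capacity region,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{tj} S.~Tan and S.~A.~Jafar, ``An exact universal noisy-interference region
in reduced parameters for the two-user Gaussian interference channel,''
arXiv:2612.33640, 2026.
\bibitem{wyd} R.~Wydaeghe, ``A counterexample to the conjectured optimality of
Gaussian Han--Kobayashi coding,'' arXiv:2612.24778, 2026.
\bibitem{wyner} A.~D.~Wyner, ``Shannon-theoretic approach to a Gaussian cellular
multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.
\bibitem{sw} S.~Shamai and A.~D.~Wyner, ``Information-theoretic considerations for
symmetric, cellular, multiple-access fading channels, Parts I and II,'' \emph{IEEE
Trans. Inf. Theory}, vol.~43, 1997.
\bibitem{jafar} S.~A.~Jafar, ``Elements of cellular blind interference alignment:
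Aligned frequency reuse, wireless index coding and interference diversity,''
arXiv:1203.2384, 2012.
\bibitem{verdu} S.~Verd\'u, ``Spectral efficiency in the wideband regime,''
\emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.
\bibitem{ctv} G.~Caire, D.~Tuninetti and S.~Verd\'u, ``Suboptimality of TDMA in the
low-power regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\bibitem{rh} C.~Rao and B.~Hassibi, ``The Gaussian interference channel at low
SNR,'' in \emph{Proc. IEEE ISIT}, 2004.
\bibitem{shm} M.~Shen and A.~H{\o}st-Madsen, ``The wideband slope of interference
channels,'' arXiv:1010.5661 (large bandwidth case) and arXiv:1207.4252 (small
bandwidth case).
\bibitem{bps} R.~Bustin, H.~V.~Poor and S.~Shamai, ``The effect of maximal rate
codes on the interfering message rate,'' arXiv:1404.6690, 2014.
\bibitem{pw} Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer
bounds for interference channels,'' arXiv:1504.04419, 2015.
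\bibitem{gsv} D.~Guo, S.~Shamai and S.~Verd\'u, ``Mutual information and minimum
mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51,
2005.
\bibitem{pv} D.~P.~Palomar and S.~Verd\'u, ``Gradient of mutual information in linear
vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{pp} M.~Payar\'o and D.~P.~Palomar, ``Hessian and concavity of mutual
information, differential entropy, and entropy power in linear vector Gaussian
channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{costa} M.~H.~M.~Costa, ``A new entropy power inequality,'' \emph{IEEE Trans.
Inf. Theory}, vol.~31, 1985.
\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential
messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.
\end{thebibliography}

\end{document}
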